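\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Isomorphisms of monoid algebras]{Isomorphisms of algebras arising from torsion-free commutative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
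\keywords{Monoid algebra; isomorphism problem; gauge action; semi-graded isomorphism; weighted graph}
\subjclass[2020]{Primary: 20M25. Secondary: 13A02, 14M25}

\begin{document}

\begin{abstract}
We solve the isomorphism problem for algebras of commutative, cancellative, torsion-free monoids in characteristic zero: the algebra always determines the monoid. No assumption is made on generators, rank, units or normality. For submonoids of free abelian groups we reach the same conclusion over every non-zero commutative ring. This extends the results of Demushkin and Gubeladze on finitely generated monoids. The proof carries over to commutative algebra the method by which Dor-On classified tensor algebras of weighted partial systems.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $\Bbbk[M]$ of a monoid $M$ comes with a distinguished basis, which an algebra isomorphism is free to ignore. The isomorphism problem asks whether $\Bbbk[M]\cong\Bbbk[N]$ nevertheless forces $M\cong N$.

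For commutative monoids, torsion and lack of cancellation both give immediate counterexamples (see Example \ref{ex:sharp}). We therefore consider submonoids of torsion-free abelian groups, which we call \emph{torsion-free monoids}. They are exactly the monoids whose algebras over a field are commutative domains.

\subsection{History}
For torsion-free abelian groups the answer is positive and goes back to Higman \cite{Higman}, since the group can be read from the units of its algebra. A monoid may have no units besides $1$, and its algebra may have many automorphisms that do not preserve monomials. For general background on these algebras and their isomorphism questions, see Gilmer's book \cite{Gilmer}.

The principal results concern finitely generated monoids. They are due to Demushkin \cite{Demushkin} and Gubeladze \cite{Gubeladze}, and rest on the conjugacy of maximal tori in a linear algebraic group; see also \cite{BG}. Berchtold \cite{Berchtold} treated toric varieties by lifting isomorphisms to quotient presentations. Among monoids that need not be finitely generated, Gotti \cite{Gotti} settled the case of submonoids of $\qq_{\geq 0}$. To our knowledge, the problem for arbitrary torsion-free monoids has remained open, even over $\mathbb{C}$.

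A different method developed in the theory of operator algebras. The ``disc trick'' of Shalit and Solel \cite{SS} and Davidson, Ramsey and Shalit \cite{DRS} composes an isomorphism repeatedly with its inverse and with the gauge actions on both sides, until a distinguished character is preserved. It is related to an argument of Kaup and Upmeier \cite{KU}, and was extended to infinitely many variables by Hartz and Shalit \cite{HS}. Bell and Zhang \cite{BZ} proved an algebraic result of the same kind for finitely generated graded algebras.

Dor-On \cite{DorOn} showed how to perform this correction simultaneously over all points of a commutative base. This makes an isomorphism \emph{semi-graded}. He then passes to a graded isomorphism, and describes graded isomorphisms through products of weights along paths in a graph. We follow these three steps.

\subsection{General description}
Let $\Bbbk$ be a non-zero commutative ring, $M$ a torsion-free monoid and $N$ any monoid. Our main result (Theorem \ref{thm:main}) is that a $\Bbbk$-algebra isomorphism $\Bbbk[M]\cong\Bbbk[N]$ forces $M\cong N$ in each of the following cases.
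\begin{enumerate}
\item[(A)] $\Bbbk$ has characteristic zero.
\item[(B)] Every finite rank subgroup of the group of fractions of $M$ is finitely generated. This holds for all submonoids of free abelian groups.
\end{enumerate}
We do not settle the case of positive characteristic when (B) fails.

In this generality there is no evident finite dimensional algebraic group to work with. For instance, let $M$ consist of $1$ and all monomials $t^qx^ay^b$ with $q\in\qq_{>0}$ and $a,b\in\nn$. The ideal spanned by $M\setminus\{1\}$ equals its own square, while every automorphism of $\Bbbk[x,y]$ acts on $\Bbbk[M]$.

Instead, we show that an isomorphism of monoid algebras over an algebraically closed field $k$ extends to an isomorphism of polynomial rings, possibly in infinitely many variables, over a group algebra $R=k[\Gamma]$. The ring $R$ plays the role of the commutative base in \cite{DorOn}, and scaling the variables gives two gauge actions. Limits of words in these actions make the isomorphism semi-graded, and we then replace it by its linear part. This is an invertible matrix over $R$. From the weights of paths in its graph we extract a monomial substitution that carries $M$ onto $N$.

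\subsection{Structure of paper}
Section \ref{sec:prelim} fixes notation and records two elementary lemmas. Section \ref{sec:graded} treats graded isomorphisms by means of weighted graphs, and is the longest part of the argument. Section \ref{sec:divisors} constructs the polynomial rings. Section \ref{sec:main} reduces general isomorphisms to graded ones and proves the main theorem. Applications appear in Section \ref{sec:app}.

\section{Monoid algebras and pairs of bases}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$. Monoids are written multiplicatively, $\Theta^\times$ is the group of units of $\Theta$, and $kM$ is the linear span of a set $M$.

\subsection{Orders}
Let $\Gamma$ be a torsion-free abelian group. Since $\Gamma$ can be totally ordered, $k[\Gamma]$ is a domain whose units are the elements $c\gamma$ with $c\in k^\times$ and $\gamma\in\Gamma$. Every homomorphism $\omega$ from $\Gamma$ to a totally ordered additive group defines a valuation $v_\omega(f)=\min\omega(\supp f)$ on $k[\Gamma]$.

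\begin{lemma}\label{lem:order}
For every submonoid $\Theta\subset\Gamma$ there is such a homomorphism $\omega$ that is non-negative on $\Theta$ and has kernel $\Gamma_0=\{\gamma \mid \gamma^n\in\Theta^\times\text{ for some }n\geq1\}$. In particular, $\omega>0$ on $\Theta\setminus\Theta^\times$.
\end{lemma}

\begin{proof}
The group $\Gamma/\Gamma_0$ is torsion-free. A product of elements of $\Theta$ lies in $\Gamma_0$ only if all its factors lie in $\Theta^\times$. Hence $\Theta$ spans a convex cone containing no line in $\qq\otimes(\Gamma/\Gamma_0)$. By Zorn's lemma it lies in a maximal such cone, which defines a total order.
\end{proof}

\subsection{Truncation}
Let $\mathcal A$ and $\mathcal B$ be bases of one vector space. A preorder $\succeq$ on the disjoint union $\mathcal A\sqcup\mathcal B$ is \emph{adapted} if $\zeta\succeq\zeta'$ whenever $\zeta'$ occurs in the expansion of $\zeta$ in the other basis. Two elements lie in the same \emph{class} if each dominates the other. For a class $C$, the \emph{truncation}
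$$U_C:k(\mathcal A\cap C)\rightarrow k(\mathcal B\cap C)$$
expands a vector in the basis $\mathcal B$ and discards the terms outside $C$.

\begin{lemma}\label{lem:trunc}
The map $U_C$ is bijective. If $M\subset\mathcal A$ and $N\subset\mathcal B$ have the same span, then $U_C$ maps $k(M\cap C)$ onto $k(N\cap C)$.
\end{lemma}

\begin{proof}
If $\zeta\succeq\zeta'\succeq\zeta''$ and $\zeta,\zeta''\in C$, then $\zeta'\in C$. Hence the truncation in the opposite direction is inverse to $U_C$. Each of the two truncations maps one of the indicated spans into the other.
\end{proof}

\subsection{Polynomial rings and gauge actions}
Let $R=k[\Gamma]$, and let $R[x]=R[x_i \mid i\in I]$ and $R[y]=R[y_j \mid j\in J]$ be polynomial rings on arbitrary sets of variables. An \emph{$x$-monomial} is an element $\gamma\prod x_i^{a_i}$ with $\gamma\in\Gamma$. The $x$-monomials form a monoid and a $k$-basis of $R[x]$.

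On either ring, $\Phi_d$ denotes the projection onto the part of degree $d$ in the variables. For $\lambda\in k$, the \emph{gauge endomorphism} $\alpha_\lambda=\sum_d\lambda^d\Phi_d$ multiplies each variable by $\lambda$.

\begin{defi}
An $R$-algebra isomorphism $\varphi:R[x]\rightarrow R[y]$ is
\begin{enumerate}
\item \emph{semi-graded} if $\varphi(\Ker\Phi_0)=\Ker\Phi_0$;
\item \emph{graded} if it preserves degrees;
\item \emph{monomial} if $\varphi(x_i)=\gamma_iy_{\sigma(i)}$ for a bijection $\sigma:I\rightarrow J$ and elements $\gamma_i\in\Gamma$.
\end{enumerate}
If $M$ is a set of $x$-monomials and $N$ is a set of $y$-monomials, we say that $\varphi$ \emph{links} $(M,N)$ when $\varphi(kM)=kN$.
\end{defi}

\section{Weighted graphs and graded isomorphisms}\label{sec:graded}

The aim of this section is to replace a graded isomorphism by a monomial one without losing any linked pair. A graded isomorphism amounts to an $R$-module $L$ with two bases, related by
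$$x_i=\sum_jU_{ij}y_j,\qquad y_j=\sum_iV_{ji}x_i .$$
Both polynomial rings are then identified with $\Sym_RL$.

\subsection{The graph of a pair of bases}
We form a directed graph on $I\sqcup J$. It has an edge $i\rightarrow j$ of weight $\gamma$ for each $\gamma\in\supp U_{ij}$, and an edge $j\rightarrow i$ of weight $\gamma$ for each $\gamma\in\supp V_{ji}$. The weight of a path is the product of the weights of its edges.

The sets $\Xx=\{\gamma x_i\}$ and $\Yy=\{\gamma y_j\}$ are $k$-bases of $L$. Let $\succeq$ be the smallest adapted preorder on $\Xx\sqcup\Yy$. For example, $x_i\succeq\gamma y_j$ means that there is a path of weight $\gamma$ from $i$ to $j$. The group $\Gamma$ permutes the classes, and we write $\Gamma_C$ for the stabilizer of $C$.

By \emph{rescaling} we mean multiplying basis vectors by elements of $\Gamma$. This does not change the sets of monomials, the preorder, or the weights of closed paths.

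\begin{defi}
A \emph{matching} is a $\Gamma$-equivariant bijection $w:\Xx\rightarrow\Yy$ such that for every class $C$,
\begin{enumerate}
\item $w(\Xx\cap C)=\Yy\cap C$;
\item if the free $k[\Gamma_C]$-module $k(\Xx\cap C)$ has finite rank, then $\det(w^{-1}U_C)\in k^\times$.
\end{enumerate}
We also write $w$ for the resulting monomial isomorphism.
\end{defi}

\begin{proposition}\label{prop:matching}
Every pair of bases admits a matching.
\end{proposition}

\begin{proof}
Choose one class $C$ in each $\Gamma$-orbit of classes. By Lemma \ref{lem:trunc}, $U_C$ is an isomorphism of non-zero free $k[\Gamma_C]$-modules. Their ranks agree, so there is a $\Gamma_C$-equivariant bijection $w:\Xx\cap C\rightarrow\Yy\cap C$. In finite rank, $\det(w^{-1}U_C)$ is a unit $c\gamma$, and multiplying $w$ by $\gamma$ on one orbit achieves (2). Now extend $w$ equivariantly.
\end{proof}

The determinant condition is needed only in positive characteristic, where we use it in the following form.

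\begin{lemma}\label{lem:det}
Suppose that $I$ is finite and $w$ is a matching. Rescale and reindex so that $y_i=w(x_i)$. Then $\det(U_{ij})\in k^\times$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. The matrices $U$ and $V$ are block triangular with respect to the strongly connected components, and $w$ restricts to a matching for each diagonal block. So assume that the graph is strongly connected, and let $\Theta$ be the monoid generated by the weights of all closed paths.

Suppose that $\Theta$ is a group. Take a closed path through all edges, and splice closed paths into it to cancel its weight. It follows that every edge lies on a closed path of weight $1$. Thus the classes form one $\Gamma$-orbit and truncation discards nothing, so the assertion is condition (2).

Otherwise, choose $\omega$ for $\Theta$ by Lemma \ref{lem:order}, and fix a vertex. Rescale each basis vector by the weight of a path to it from the fixed vertex on which $\omega$ is minimal. Such paths exist because the graph is finite and $\omega\geq0$ on closed paths. We may use the same factor for $x_i$ and $y_i$, as they lie in one class.

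Now all edge weights satisfy $\omega\geq0$, and some satisfy $\omega>0$. Deleting the latter edges amounts to applying the ring homomorphism $k[\{\omega\geq0\}]\rightarrow k[\Ker\omega]$ to $U$ and $V$. This homomorphism fixes units, and so preserves $\det U$. Closed paths of weight $1$ are unaffected, so the classes and their truncations stay the same. The induction hypothesis applies.
\end{proof}

\subsection{An irreducibility criterion}
Put $\overline S(L)=\Sym_RL$ if $p=0$. If $p>0$, let $\overline S(L)$ be the quotient of $\Sym_RL$ by the $p$-th powers of all elements of $L$. Call a monomial \emph{reduced} if it is non-zero in $\overline S(L)$. The reduced monomials in either set of variables form a $k$-basis.

An index is \emph{occupied} in a reduced monomial if its exponent is positive. It is \emph{saturated} if $p>0$ and its exponent is $p-1$.

\begin{proposition}\label{prop:irred}
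Let $L=L_1\oplus\dots\oplus L_r$ be a direct sum of modules with pairs of bases whose graphs are strongly connected. Let $u$ be a reduced $x$-monomial such that
\begin{enumerate}
\item each block $L_b$ has an occupied index and an unsaturated index;
\item the weights of closed paths based at occupied indices generate $\Gamma$ as a monoid.
\end{enumerate}
Let $E\subset\overline S(L)$ be the span of the monomials having the same degree as $u$ in each block. If a non-zero subspace $W\subset E$ is spanned by $x$-monomials and is also spanned by $y$-monomials, then $W=E$.
\end{proposition}

\begin{proof}
Let $\bb$ be the $k$-space of block-preserving $R$-linear maps $T:L\rightarrow L$ whose induced derivation preserves $W$, and write $Tx_i=\sum_{i'}T_{ii'}x_{i'}$. The space $\bb$ contains the coordinate projections $P_i$ onto $Rx_i$ and $Q_j$ onto $Ry_j$. It is invariant under conjugation by the maps that multiply one $x_i$, or one $y_j$, by a non-zero scalar. Separating powers of this scalar shows that
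$$T\in\bb\quad\Longrightarrow\quad(1-P_i)TP_i\in\bb\quad\text{and}\quad P_{i'}TP_i\in\bb\quad(i'\neq i).$$

For $i\neq i'$, say that there is a \emph{move} $i\rightarrow i'$ of weight $\gamma$ if $\gamma\in\supp T_{ii'}$ for some $T\in\bb$. Since $(Q_j)_{ii'}=U_{ij}V_{ji'}$, any two $x$-indices of one block are joined by a chain of moves.

\emph{Step 1: applying moves.} Let $m\in W$ be a reduced $x$-monomial in which $i$ is occupied and $i'\neq i$ is unsaturated. We claim that $\gamma x_{i'}m/x_i\in W$ whenever there is a chain of moves from $i$ to $i'$ of total weight $\gamma$.

For a single move, apply the derivation $T_{ii'}x_{i'}\partial/\partial x_i$ and use that $W$ is spanned by monomials. If a longer chain alternates between $i$ and $i'$, apply its moves in order. Otherwise split it at an index $i''\notin\{i,i'\}$ and use induction on the length. We apply the first part first if $i''$ is unsaturated, and the second part first if $i''$ is saturated. This proves the claim.

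In each block of rank at least two, condition (1) lets us choose distinct indices $e_b$ and $f_b$, with $e_b$ occupied and $f_b$ unsaturated in $u$. Let $\Sigma$ be the monoid generated by the weights of closed chains of moves that pass through both $e_b$ and $f_b$ for some $b$. By the claim, $W\cap\Gamma u$ is stable under $\Sigma$. Also, moving from indices with excess exponent to indices with deficient exponent turns any $x$-monomial of $E$ into a $\Gamma$-multiple of any other. It therefore suffices to prove that $\Sigma=\Gamma$.

\emph{Step 2: $\Sigma$ is a group.} Choose $\omega$ for $\Sigma$ by Lemma \ref{lem:order}, and put $v=v_\omega$. Consider a closed path in the graph through $e_b$ and $f_b$, and cut it into pieces $i\rightarrow j\rightarrow i'$. Writing $Q=Q_j$, the value of $\omega$ on such a piece is at least $v(Q_{ii'})$. If $i\neq i'$, replace the piece by a move on which $\omega$ equals $v(Q_{ii'})$. If $i=i'$ and $v(Q_{ii})\geq0$, omit the piece. If $i=i'$ and $v(Q_{ii})<0$, the identity
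$$Q_{ii}(1-Q_{ii})=\sum_{i''\neq i}Q_{ii''}Q_{i''i}$$
provides two moves $i\rightarrow i''\rightarrow i$ of total value at most $2v(Q_{ii})$, which we use instead. The result is a closed chain of moves through $e_b$ and $f_b$, and $\omega$ has not increased. Hence $\omega\geq0$ on the original path.

In each block of rank at least two, fix a closed path through $f_b$ and all occupied indices. Let $\delta$ be the product of their weights. Given $\gamma\in\Gamma$, write $\gamma\delta^{-1}$ as in condition (2) and splice the resulting paths into the fixed ones. Blocks of rank one may be ignored, as their closed paths have weight $1$. We conclude that $\omega(\gamma)\geq0$ for all $\gamma$. Thus $\omega=0$, and $\Sigma$ is a group.

\emph{Step 3: $\Sigma=\Gamma$.} In each block of rank at least two, rescale $x_i$ by the weight $\delta_i$ of a chain of moves from $e_b$ to $i$ through $f_b$. A move $i\rightarrow i'$ of weight $\gamma$ acquires the weight $\delta_i\gamma\delta_{i'}^{-1}$. This lies in $\Sigma$, because $\delta_i\gamma\rho$ and $\delta_{i'}\rho$ do, where $\rho$ is the weight of any chain from $i'$ to $e_b$. So all off-diagonal entries of elements of $\bb$ now lie in $k[\Sigma]$.

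Fix $j$. Since $\sum_iV_{ji}U_{ij}=1$, there is an $i$ with $q=U_{ij}V_{ji}\neq0$. Put $P=P_i$, $Q=Q_j$ and $T=(1-P)QP\in\bb$. For $g=1+\epsilon Q$ with $\epsilon\in k\setminus\{0,-1\}$, the relation $QPQ=qQ$ gives
$$(1-P)\,gPg^{-1}\,P=\epsilon T-\frac{\epsilon^2}{1+\epsilon}\,qT .$$
Hence $qT\in\bb$. If $T\neq0$, then $q$ multiplies a non-zero element of $k[\Sigma]$ into $k[\Sigma]$, so that $q\in k[\Sigma]$. If $T=0$, then $q^2=q$ and $q=1$. In both cases all coordinates of $Qx_i=U_{ij}y_j$ lie in $k[\Sigma]$.

These coordinates generate the ideal $U_{ij}R$, which is therefore homogeneous for the grading of $R$ by $\Gamma/\Sigma$. A non-zero homogeneous component of $U_{ij}$ then has the form $hU_{ij}$, and its support is contained in $\supp U_{ij}$. Comparing largest and smallest terms in a total order on $\Gamma$ shows that $h\in k$. Thus $U_{ij}$ is homogeneous, and after rescaling $y_j$ all its coordinates lie in $k[\Sigma]$.

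Doing this for every $j$ makes $V$, and hence its inverse $U$, a matrix over $k[\Sigma]$. All closed paths therefore have weights in $\Sigma$, and condition (2) gives $\Sigma=\Gamma$.
\end{proof}

\subsection{From graded to monomial isomorphisms}
We next use truncation to bring an arbitrary monomial into the situation just considered.

\begin{proposition}\label{prop:reduced}
Let $w$ be a matching. If a set $M$ of reduced $x$-monomials and a set $N$ of reduced $y$-monomials have the same span in $\overline S(L)$, then $w(M)=N$.
\end{proposition}

\begin{proof}
Let $u=\gamma x_{i_1}\cdots x_{i_d}$ be reduced. We show that $u\in M$ if and only if $w(u)\in N$, by induction on $d$, for all $\Gamma$ and $L$ at once. The case $d=0$ is clear.

Let $\Theta$ be the monoid generated by the weights of closed paths based at $i_1,\dots,i_d$, and put $\Lambda=\Theta^\times$. Write $\zeta\succeq_\Lambda\zeta'$ if $\zeta\succeq\lambda\zeta'$ for some $\lambda\in\Lambda$. This is a $\Gamma$-invariant adapted preorder on $\Xx\sqcup\Yy$. The stabilizer of the $\succeq_\Lambda$-class of $x_{i_s}$ is exactly $\Lambda$, since any element of it lies in $\Theta$ together with its inverse.

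Choose representatives $D^1,\dots,D^r$ of the $\Gamma$-orbits of these $d$ classes. They lie over disjoint sets of vertices $I_b\sqcup J_b$, with one $\Lambda$-orbit over each vertex. After rescaling,
$$D^b=\{\lambda x_i,\ \lambda y_j \mid \lambda\in\Lambda,\ i\in I_b,\ j\in J_b\}.$$
Let $D_s$ be the one containing $x_{i_s}$. Multiplying $u$, $M$ and $N$ by an element of $\Gamma$, we may assume that $u=x_{i_1}\cdots x_{i_d}$.

By Lemma \ref{lem:trunc}, truncation to $D^b$ gives a $k[\Lambda]$-module $L_b$ with two bases. Its graph consists of the edges between vertices of $I_b\sqcup J_b$ with weight in $\Lambda$. Any path of the original graph with endpoints in $I_b\sqcup J_b$ and weight in $\Lambda$ uses only such edges, because an element lying between two elements of $D^b$ belongs to $D^b$. It follows that:
\begin{itemize}
\item the graph of $L_b$ is strongly connected;
\item the classes of $L_b$ are the $\succeq$-classes inside $D^b$, with the same stabilizers and truncations, so that $w$ restricts to a matching of $L_b$;
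\item $L'=\bigoplus L_b$ satisfies condition (2) of Proposition \ref{prop:irred} over $\Lambda$, since every factor in $\Theta$ of an element of $\Lambda$ lies in $\Lambda$.
\end{itemize}

For monomials $m,m'$ of degree $d$, write $m\succeq_\Lambda m'$ if there are factorizations $m=\zeta_1\cdots\zeta_d$ and $m'=\zeta'_1\cdots\zeta'_d$ with $\zeta_s\succeq_\Lambda\zeta'_s$ for all $s$. Factorizations are unique up to reordering and moving elements of $\Gamma$ between factors. Hence this is an adapted preorder, and either factorization may be prescribed. We claim that
\begin{equation}\label{eq:class}
x_{i_s}\succeq_\Lambda\eta_s\text{ for all }s\ \text{ and }\ \eta_1\cdots\eta_d\succeq_\Lambda u
\quad\Longrightarrow\quad\eta_s\in D_s\text{ for all }s.
\end{equation}
Indeed, there are a permutation $\pi$ and elements $\gamma_s\in\Gamma$ with product $1$ such that $\eta_s\succeq_\Lambda\gamma_sx_{i_{\pi(s)}}$. Let $\gamma_c$ be the product of the $\gamma_s$ over a cycle $c$ of $\pi$. Going around $c$ gives
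$$x_{i_s}\succeq_\Lambda\eta_s\succeq_\Lambda\gamma_cx_{i_s}\qquad(s\in c).$$
Thus $\gamma_c\in\Theta$. Since $\prod_c\gamma_c=1$, each $\gamma_c$ lies in $\Lambda$, which proves \eqref{eq:class}.

Let $C$ be the class of $u$ among reduced monomials. By \eqref{eq:class}, it consists of the reduced monomials $\eta_1\cdots\eta_d$ with $\eta_s\in D_s$, and truncation to $C$ can be performed factor by factor. In other words, $U_C$ is the change of basis in the subspace $E\subset\overline S(L')$ determined by the block degrees of $u$. By Lemma \ref{lem:trunc}, the sets $M\cap C$ and $N\cap C$ span the same subspace $W$ of $E$. Note that $w(u)\in C$.

If every block has an unsaturated index, Proposition \ref{prop:irred} gives $W=0$ or $W=E$, and we are done. Otherwise $p>0$, some $I_b$ is finite, and every $x$-monomial of $E$ contains the factor $u_b=\prod_{i\in I_b}x_i^{p-1}$. A change of basis of $L_b$ multiplies this element of $\overline S(L_b)$ by the $(p-1)$-th power of its determinant, as one checks on diagonal and elementary matrices over the fraction field. By Lemma \ref{lem:det}, $w(u_b)\in k^\times u_b$. Remove the factor $u_b$ from $M\cap C$ and the factor $w(u_b)$ from $N\cap C$, and apply the induction hypothesis to $u/u_b$ and the remaining blocks.
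\end{proof}

In positive characteristic we pass to all monomials through base $p$ digits. This filtration is familiar from the modular representation theory of symmetric powers \cite{Doty}.

\begin{theorem}\label{thm:graded}
For every graded isomorphism $\varphi:R[x]\rightarrow R[y]$ there is a monomial isomorphism that links every pair linked by $\varphi$.
\end{theorem}

\begin{proof}
Choose a matching $w$ by Proposition \ref{prop:matching}. If $p=0$, apply Proposition \ref{prop:reduced}.

Suppose that $p>0$. Let $\widetilde L$ have bases $x_{i,r}$ and $y_{j,r}$, for $r\geq0$, related by $x_{i,r}=\sum_jU_{ij}^{p^r}y_{j,r}$. At level $r$, the graph and the truncations arise from those of $L$ by taking $p^r$-th powers. So if $w(x_i)=\gamma_iy_{\sigma(i)}$, then $\widetilde w(x_{i,r})=\gamma_i^{p^r}y_{\sigma(i),r}$ is a matching.

Writing exponents in base $p$ and reading $x_i^{p^r}$ as $x_{i,r}$ identifies the $x$-monomials with the reduced $x$-monomials of $\widetilde L$. The same holds for $y$-monomials, and $w$ corresponds to $\widetilde w$.

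Assign to a monomial the sequence $(d_0,d_1,\dots)$, where $d_r$ is the sum of the $r$-th digits of its exponents. Expand an $x$-monomial by substituting $x_i^{p^r}=\sum_jU_{ij}^{p^r}y_j^{p^r}$. The terms in which no carry occurs have the same sequence, and they form its expansion in $\overline S(\widetilde L)$. In any other term $d_r$ drops at the first level where a carry occurs, so the sequence is lexicographically smaller. The same applies to $y$-monomials, so these sequences define an adapted preorder. By Lemma \ref{lem:trunc}, the two sets of any linked pair have the same span in $\overline S(\widetilde L)$. Proposition \ref{prop:reduced} completes the proof.
\end{proof}

\section{Prime divisors and polynomial models}\label{sec:divisors}

We now produce the polynomial rings to which Section \ref{sec:graded} will be applied. The construction is a version of the homogeneous coordinate ring of Cox \cite{Cox} (compare \cite{Berchtold}). We use only those divisors that lie in one of the two open tori and not in the other.

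Let $A=k[M]=k[N]$ be a domain with two bases that are multiplicative monoids, and assume that $p=0$ or that $M$ satisfies (B). Let $F$ be the fraction field of $A$, and let $G,H\subset F^\times$ be the groups generated by $M$ and $N$. Then $k[G]=M^{-1}A$ and $k[H]=N^{-1}A$.

The assumption is symmetric in $M$ and $N$. Indeed, suppose that $M$ satisfies (B) and that $H'\subset H$ has finite rank. A maximal independent subset of $H'$ lies in $k(G')$ for some finitely generated pure subgroup $G'\subset G$. The field $F$ is a directed union of purely transcendental extensions of $k(G')$, so $k(H')\subset k(G')$. Hence $k(H')$ is a finitely generated field, and equals $k(H'')$ for some finitely generated $H''\subset H'$. Finally, $H\cap k(H'')=H''$, so $H'=H''$.

\subsection{Prime divisors}
Call a finitely generated subgroup $H_0\subset H$ \emph{admissible} if $p=0$ or $H_0$ is pure. Every finite subset of $H$ lies in an admissible subgroup.

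\begin{lemma}\label{lem:dvr}
Let $H_0$ be admissible, and let $\pi$ be a prime element of $k[H_0]$. Every prime $\pp$ of $k[H]$ that is minimal over $\pi$ meets $k[H_0]$ in $(\pi)$, and $k[H]_\pp$ is a discrete valuation ring with uniformizer $\pi$. All height one primes of $k[H]$ arise in this way, and $k[H]$ is the intersection of their local rings.
\end{lemma}

\begin{proof}
Let $H'\supset H_0$ be finitely generated. Since $k[H]$ is free over $k[H']$, going-down shows that $\pp\cap k[H']$ is minimal over $\pi$. By admissibility $k[H']$ is smooth over $k[H_0]$, so $\pi$ is squarefree in $k[H']$. Thus $k[H]_\pp$ is a directed union of discrete valuation rings with the common uniformizer $\pi$, and is itself such a ring.

A height one prime contains some such $\pi$, and is then minimal over it. An element of $F\setminus k[H]$ lies in $k(H_0)\setminus k[H_0]$ for some admissible $H_0$, and so has negative valuation at some $\pi$.
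\end{proof}

Among the height one primes of $A$, let $I$ be the set of those meeting $M$ but not $N$. Let $J$ be the set of those meeting $N$ but not $M$, and $\mathcal P$ the set of those meeting neither. Then $I\sqcup\mathcal P$ indexes the height one primes of $k[H]$, and $J\sqcup\mathcal P$ indexes those of $k[G]$. Each of these primes $\pp$ has a normalized valuation $\nu_\pp$.

\begin{proposition}\label{prop:divisors}
The following statements hold, as do those with $M$ and $N$ interchanged.
\begin{enumerate}
\item For $i\in I$ and $0\neq f=\sum c_gg\in k[G]$, we have $\nu_i(f)=\min\{\nu_i(g)\mid c_g\neq0\}$.
\item For $f\in F^\times$, we have $\nu_i(f)=0$ for all but finitely many $i\in I$.
\item For $i\in I$, some element of $k[H]$ has valuation $1$ at $i$ and valuation $0$ at all other members of $I\sqcup\mathcal P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\pp\in I$. The span of $M\cap\pp$ is a non-zero ideal whose quotient is the domain $k[M\setminus\pp]$. As $\pp$ has height one, this span equals $\pp$. Hence $\pp$ and $\nu_\pp$ are invariant under the automorphisms $g\mapsto\chi(g)g$, for characters $\chi:G\rightarrow k^\times$. Characters separate the elements of $G$, so each space $\{f\in k[G]\mid\nu_\pp(f)\geq n\}$ is spanned by elements of $G$.

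(2) By (1), it is enough to show that a given $m\in M$ lies in only finitely many $\pp\in I$. Choose an admissible $H_0$ with $m\in k[H_0]$. If $p>0$, then $H_0$ is pure, so the prime factors of $m$ in $k[H_0]$ remain prime in $k[H]$, and we are done.

Suppose that $p=0$. Extend the coordinate homomorphisms of $H_0\cong\zz^r$ to homomorphisms $a_1,\dots,a_r:H\rightarrow\qq$, and define derivations of $A$ by $D_s(h)=a_s(h)h$. Let $\pp\in I$ contain $m$, and let $\pi$ generate the corresponding prime of $k[H_0]$. Some $D_s\pi$ is not divisible by $\pi$, so $\nu_\pp(D_sm/m)=-1$. By (1), some $\gamma\in G$ in the support of $D_sm/m$ has $\nu_\pp(\gamma)<0$.

Let $b(g)$ be the coefficient of $\gamma$ in $D_sg/g\in k[G]$. Then $b:G\rightarrow k$ is a homomorphism with $b(m)\neq0$. If $\nu_\pp(g)=0$, then $D_sg/g\in A_\pp$, so $b(g)=0$ by (1). Therefore $\nu_\pp/\nu_\pp(m)=b/b(m)$ on $G$. This shows that $(s,\gamma)$ determines $\pp$, and there are only finitely many such pairs.

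(3) Take $m\in M$ in the prime $i$. By (2), only finitely many height one primes of $k[H]$ contain $m$. Choose an admissible $H_0$ so that $m\in k[H_0]$ and these primes have distinct intersections with $k[H_0]$. By Lemma \ref{lem:dvr}, a generator of the intersection belonging to $i$ is the required element.
\end{proof}

\subsection{The polynomial model}

\begin{theorem}\label{thm:model}
There are a torsion-free abelian group $\Gamma$ and a domain $S$ containing $A$ and $R=k[\Gamma]$, such that $S$ is a polynomial ring in two ways,
$$S=R[x_i\mid i\in I]=R[y_j\mid j\in J].$$
Each element of $M$ is a scalar multiple of an $x$-monomial, and each element of $N$ is a scalar multiple of a $y$-monomial.
\end{theorem}

\begin{proof}
Let $x_i$ and $y_j$ be indeterminates over $F$. Let $S$ be the span of the elements $fx^ay^b$, where $f\in F^\times$ and $a,b$ are finitely supported integer vectors such that
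\begin{equation}\label{eq:cox}
\nu_i(f)+a_i\geq0\ \ (i\in I),\qquad\nu_j(f)+b_j\geq0\ \ (j\in J),\qquad\nu_\pp(f)\geq0\ \ (\pp\in\mathcal P).
\end{equation}
This is a domain graded by the pairs $(a,b)$, and it contains $A$. The elements for which equality holds throughout \eqref{eq:cox} form a group $\Gamma^*$. Since $k^\times$ is divisible, $\Gamma^*=k^\times\times\Gamma$ for some subgroup $\Gamma$.

We claim that the elements $\gamma x^c$, with $\gamma\in\Gamma$ and $c\geq0$, form a basis of $S$. This can be checked in each degree $(a,b)$. By parts (2) and (3) of Proposition \ref{prop:divisors}, every $b$ occurs as the $y$-degree of an element of $\Gamma$, so we may assume that $b=0$. Write $\nu(g)=(\nu_i(g))_{i\in I}$. By Lemma \ref{lem:dvr} and Proposition \ref{prop:divisors}(1), the part of $S$ of degree $(a,0)$ has the basis
$$gx^a=\big(gx^{-\nu(g)}\big)\,x^{\nu(g)+a},\qquad g\in G,\quad\nu(g)+a\geq0.$$
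The elements of $\Gamma^*$ of $y$-degree zero are exactly the non-zero scalar multiples of the $gx^{-\nu(g)}$, because their coefficients are units of $k[G]$. This proves the claim.

Thus $S=k[\Gamma][x]$, and $\Gamma$ is torsion-free because $S$ is a domain. The displayed formula with $a=0$ gives the assertion about $M$. The same argument applies to $y$ and $N$, with the same group $\Gamma$.
\end{proof}

\section{Isomorphisms of monoid algebras}\label{sec:main}

It remains to bridge the gap between the arbitrary change of variables in Theorem \ref{thm:model} and the graded one in Theorem \ref{thm:graded}. We do this with an algebraic form of the gauge correction in \cite[Section 7]{DorOn}.

\subsection{Reduction to the semi-graded case}
As in \cite{DorOn}, we alternate $\varphi$ and $\varphi^{-1}$ with gauge automorphisms. In place of the computation with M\"obius maps used there, we let the parameters degenerate.

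\begin{theorem}\label{thm:semi}
For every $R$-algebra isomorphism $\varphi:R[x]\rightarrow R[y]$ there is a semi-graded isomorphism that links every pair linked by $\varphi$.
\end{theorem}

\begin{proof}
Put $\beta_\mu=\varphi^{-1}\alpha_\mu\varphi$ and $b_i=\beta_0(x_i)\in R$. For $c\in R^I$, let $\tau_c$ be the translation $x_i\mapsto x_i+c_i$. The ideal $\varphi^{-1}(\Ker\Phi_0)=\Ker\beta_0$ is generated by the elements $x_i-b_i$, so $\varphi\tau_{-b}$ is semi-graded. Let $\varphi$ link $(M,N)$, and put $W=kM$. It suffices to show that $\tau_b$ and $\tau_{-b}$ preserve $W$. We know that all $\alpha_\lambda$ and $\beta_\mu$ do.

Since $\beta_1$ is the identity, we may write
$$\Phi_0\beta_{1+\epsilon}(x_i)=\sum_{n\geq1}b_i^{(n)}\epsilon^n,$$
where the sum is finite for each $i$. We show by induction on $n$ that $\tau_{tb^{(n)}}$ preserves $W$ for all $t\in k$. Assume this for all smaller indices. Then $W$ is preserved by
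$$\theta_\epsilon=\beta_{1+\epsilon}\circ\tau_{-c(\epsilon)},\qquad c(\epsilon)=\sum_{1\leq s<n}\epsilon^sb^{(s)}.$$
Here $\theta_0$ is the identity, and $\Phi_0\theta_\epsilon(x_i)=\sum_{s\geq n}b_i^{(s)}\epsilon^s$. Fix $t\neq0$, and put $\lambda=\epsilon^n/t$ for $\epsilon\neq0$. The endomorphism $\psi_\epsilon=\alpha_\lambda\theta_\epsilon\alpha_\lambda^{-1}$ preserves $W$ and satisfies
$$\psi_\epsilon(x_i)=t\epsilon^{-n}\,\Phi_0\theta_\epsilon(x_i)+\sum_{d\geq1}(\epsilon^n/t)^{d-1}\,\Phi_d\theta_\epsilon(x_i).$$
This is a polynomial in $\epsilon$ whose value at $0$ is $x_i+tb_i^{(n)}$. For $f\in W$, the polynomial $\epsilon\mapsto\psi_\epsilon(f)$ takes values in $W$ at infinitely many points. Hence all its coefficients lie in $W$, including the constant coefficient $\tau_{tb^{(n)}}(f)$. This completes the induction.

Finally, setting $\epsilon=-1$ gives $b_i=\sum_n(-1)^nb_i^{(n)}$. Each $f\in W$ involves finitely many variables, and on these $b$ agrees with a finite partial sum. Hence $\tau_{\pm b}(f)\in W$.
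\end{proof}

The next step is the passage to lowest order terms, as in \cite[Section 4]{DorOn}.

\begin{proposition}\label{prop:tograded}
For every semi-graded isomorphism $\varphi$ there is a graded isomorphism that links every pair linked by $\varphi$.
\end{proposition}

\begin{proof}
Define an $R$-algebra homomorphism by $\widetilde\varphi(x_i)=\Phi_1\varphi(x_i)$. For $f$ homogeneous of degree $d$, the polynomial $\varphi(f)$ has no terms of degree below $d$, and $\widetilde\varphi(f)=\Phi_d\varphi(f)$. The same holds for $\varphi^{-1}$, so $\widetilde{\varphi^{-1}}$ is the inverse of $\widetilde\varphi$. Spans of monomials are invariant under $\Phi_d$. Hence, if $\varphi$ links $(M,N)$, then $\widetilde\varphi(kM)\subset kN$ and $\widetilde\varphi^{-1}(kN)\subset kM$.
\end{proof}

\subsection{Main results}
Applying Theorem \ref{thm:semi}, Proposition \ref{prop:tograded} and Theorem \ref{thm:graded} in turn gives the following result, valid in every characteristic.

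\begin{theorem}[Polynomial rings]\label{thm:poly}
For every $R$-algebra isomorphism $\varphi:R[x]\rightarrow R[y]$ there is a monomial isomorphism $w$ such that $w(M)=N$ for every pair $(M,N)$ linked by $\varphi$.
\end{theorem}

\begin{theorem}[Monoid algebras]\label{thm:main}
Let $\Bbbk$ be a non-zero commutative ring, $M$ a torsion-free monoid and $N$ any monoid. Assume \textup{(A)} or \textup{(B)}. Then these conditions are equivalent.
\begin{enumerate}
\item $M$ and $N$ are isomorphic monoids.
\item $\zz[M]$ and $\zz[N]$ are isomorphic rings.
\item $\Bbbk[M]$ and $\Bbbk[N]$ are isomorphic $\Bbbk$-algebras.
\end{enumerate}
Moreover, given an isomorphism $\varphi$ as in \textup{(3)}, there is an isomorphism $M\rightarrow N$ that maps $M_0$ onto $N_0$ for all subsets $M_0\subset M$ and $N_0\subset N$ with $\varphi(\Bbbk M_0)=\Bbbk N_0$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3). The ring $\Bbbk$ maps to an algebraically closed field $k$, which in case (A) can be chosen of characteristic zero. Extend scalars to $k$, and use $\varphi$ to identify the two algebras with one domain $A$.

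Theorem \ref{thm:model} sends each $m\in M$ to the $x$-monomial $\iota(m)$ proportional to it, and each $n\in N$ to a $y$-monomial $\iota'(n)$. The maps $\iota$ and $\iota'$ are injective monoid homomorphisms. The identity of $S$ links $(\iota(M_0),\iota'(N_0))$ for every pair of subsets as in the statement, including $(M,N)$. If $w$ is the monomial isomorphism given by Theorem \ref{thm:poly}, then $(\iota')^{-1}w\iota$ is the required isomorphism.
\end{proof}

\begin{example}\label{ex:sharp}
Torsion-freeness cannot be omitted, since $\mathbb{C}[\zz/4]$ and $\mathbb{C}[(\zz/2)^2]$ are both isomorphic to $\mathbb{C}^4$. Neither can cancellation, since the algebra of any semilattice with four elements is also $\mathbb{C}^4$.
\end{example}

\begin{remark}
Hypotheses (A) and (B) enter only in Section \ref{sec:divisors}. Without them that section can fail: in characteristic $p$ the local ring of $k[t^{\pm1/p^\infty}]$ at $t=1$ is not a discrete valuation ring. We do not know whether Theorem \ref{thm:main} holds with no such hypothesis.
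\end{remark}

\section{Applications and comparisons}\label{sec:app}

We close with three consequences of Theorem \ref{thm:main}.

\subsection{Submonoids of lattices}
Case (B) covers every submonoid of $\zz^n$ over every non-zero commutative ring. For finitely generated monoids, this gives a proof of the isomorphism theorem for monoid rings in \cite{Gubeladze} that does not use conjugacy of tori. It also applies to round and irrational cones, whose algebras are not noetherian.

\begin{corollary}
Let $C,C'\subset\mathbb{R}^n$ be closed convex cones with non-empty interior. Then $\Bbbk[C\cap\zz^n]\cong\Bbbk[C'\cap\zz^n]$ as $\Bbbk$-algebras if and only if $C'=gC$ for some $g\in GL_n(\zz)$.
\end{corollary}

\begin{proof}
Both monoids generate $\zz^n$, so an isomorphism between them extends to an element of $GL_n(\zz)$. Each cone is the closed convex cone spanned by its lattice points.
\end{proof}

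\subsection{Ring isomorphisms}
Over fields, the coefficients need not be specified in advance.

\begin{corollary}
Let $K$ and $K'$ be fields of characteristic zero, and let $M$ and $N$ be torsion-free monoids. If $K[M]\cong K'[N]$ as rings, then $K\cong K'$ and $M\cong N$.
\end{corollary}

\begin{proof}
The non-zero scalars are exactly the units $u$ for which $u-1$ is zero or a unit. A ring isomorphism therefore maps $K$ onto $K'$, and is linear once these fields are identified.
\end{proof}

\subsection{Cancellation}
Finally, the Zariski cancellation property holds within our class of algebras.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, if $\Bbbk[M][s]\cong\Bbbk[N][t]$ as $\Bbbk$-algebras, then $M\cong N$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} we may identify $M\times\langle s\rangle$ with $N\times\langle t\rangle$. In this monoid $s$ and $t$ are prime elements, $M$ consists of the elements not divisible by $s$, and $N$ of those not divisible by $t$. If $s$ and $t$ are associates, then $M=N$. Otherwise $M=(M\cap N)\times\langle t\rangle$ and $N=(M\cap N)\times\langle s\rangle$.
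\end{proof}

\end{document}
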